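\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{\Large\bf The Velocity at Infinity of Statistically Stationary\\
Navier--Stokes Flows in Plane Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every statistically stationary Navier--Stokes flow in a plane
exterior domain, with finite mean Dirichlet integral and sublinear pressure,
tends to a time-independent velocity at infinity. The forces act in a bounded
set and may be random and arbitrarily large. The proof rests on a tail estimate
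for arbitrary unsteady weak solutions, which bounds the oscillation of the
velocity between concentric circles by the Dirichlet integral, on average in
time and with no logarithmic loss.
\end{abstract}

{\bf Key words.} Stochastic Navier--Stokes equations, exterior domain,
stationary solution, finite Dirichlet integral, tail estimate.

{\bf MSC 2020.} Primary 35Q30. Secondary 35B40, 60H15, 76D06.

\section{Introduction}

We study the far field of plane flows that are stationary only in law.
Let $Q$ be the whole plane or the complement of a compact obstacle, and consider
\begin{equation}\label{ns}
du+(u\cdot\nabla u-\nu\Delta u)\,dt+\nabla dP=f\,dt+\sum_k\sigma_k\,dw_k,
\qquad \dv u=0,\qquad x\in Q,\ t>0.
\end{equation}
Here $\nu\ge0$, $P$ is a time primitive of the pressure, and the $w_k$ are
Wiener processes. The obstacle and the supports of $f$ and $\sigma_k$ lie in
the disc $|x|\le\frac12$. The boundary condition and the size of the forces
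will play no role.

Statistically stationary solutions describe permanent regimes, such as periodic
vortex shedding or a turbulent wake. For stochastic Navier--Stokes equations on
unbounded plane domains, they were constructed in \cite{BL,BMO} under a
Poincar\'e inequality and in \cite{BF} with linear damping. Mixing for the damped
system was proved in \cite{NZ}. In those settings the velocity belongs to $L^2$,
which determines its value at infinity. In an exterior domain without damping,
the dissipation controls only the mean Dirichlet integral. A field with
$\nabla u\in L^2$ may grow like $(\log|x|)^{1/3}$, or stay bounded and turn
forever. It is therefore not clear that such a regime has a velocity at
infinity at all.

For steady flows this question goes back to Leray \cite{Le}. Gilbarg and
Weinberger \cite{GW} proved that a bounded solution with finite Dirichlet
integral converges in mean square on circles. Amick \cite{Am} proved boundedness
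under the no-slip condition. The steady problem was settled by Korobkov,
Pileckas and Russo \cite{KPR}, who showed that every solution with finite
Dirichlet integral converges uniformly to a constant. A quantitative form, the
basic velocity estimate, is due to Guillod, Korobkov and Ren \cite{GKR};
see \cite{KZ} for recent refinements. Time-periodic flows past a cylinder have
been constructed for small data \cite{Ga}. We know of no published counterpart
of \cite{KPR} or \cite{GKR} for random or general unsteady flows.

In this paper we settle the question for all statistically stationary weak
solutions. Write $\langle\cdot\rangle_r$ for the mean over the circle $|x|=r$.
We will show that if the mean Dirichlet integral is finite and the pressure is
sublinear, then there is a random vector $u_\infty$, independent of time, with
\begin{equation}\label{main1}
\E\sup_{r\ge R}\big\langle|u(t)-u_\infty|^2\big\rangle_r
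\le C\Big(\E\int_{|x|>R}|\nabla u|^2dx+\frac{\nu^2}{R^2}\Big),\qquad R\ge1,
\end{equation}
and
\begin{equation}\label{main2}
\lim_{|y|\to\infty}\E\int_{|x-y|<1}\big(|u(t)-u_\infty|^2+|\nabla u(t)|^2\big)dx=0 .
\end{equation}
This is Theorem \ref{thm:main}. The constant $C$ is absolute, and no moment of
the velocity itself is assumed finite. For steady viscous flows, \eqref{main2}
and interior regularity give back the theorem of \cite{KPR}. The Euler equations
are included, and for them a compactly supported circular vortex placed off
center shows that \eqref{main1} is sharp up to the value of $C$. As in
\cite{KPR}, we do not decide whether $u_\infty$ equals the velocity prescribed in
a given approximation scheme.

The steady proofs use maximum principles and level curves of the Bernoulli
function. For an unsteady flow the equation of this function contains the time
derivative of the pressure, and those tools are lost. Instead we multiply a
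balance law by cut-off functions and integrate over a long time interval, as in
the tail estimates of \cite{W1} and their stochastic version in \cite{W2}. The
energy may be infinite, so we use the balance of $|\omega|$, where $\omega$ is
the vorticity. On each dyadic annulus the cut-off is weighted by the angle from
the local mean stream. This angle decreases along the stream, which gives an
estimate of Morawetz type \cite{Mo} for changes of the mean speed. Changes of
direction are controlled by the balance of circulation, whose steady form
underlies the angle estimate of \cite{GW}. The main difficulty is that the
weights depend on the solution. Differentiating them in time gives terms that
are cubic in $\nabla u$, while only second moments are available. We avoid these
terms by letting the weights follow the mean stream with a delay (Lemma
\ref{lem:track}).

Section 2 fixes the class of solutions. Section 3 derives the balance laws
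satisfied by solutions of \eqref{ns} away from the forces. Section 4 contains
the estimates that are uniform in the width of the annulus, ending with an
unsteady basic velocity estimate (Theorem \ref{thm:det}). Section 5 proves
convergence at infinity.

We use the following notation. For $\xi\in\R^2$, put $\xi^\perp=(-\xi_2,\xi_1)$
and $\hat\xi=\xi/|\xi|$, with $\hat0=0$. The polar frame is $e_r=\hat x$,
$e_\theta=e_r^\perp$. We write $\omega=\curl u=\partial_1u_2-\partial_2u_1$ and
$\bar u(t,r)=\langle u(t)\rangle_r$. A dot denotes a time derivative. The letter
$C$ stands for absolute constants; in particular they do not depend on $\nu$.
We often use the Poincar\'e and trace inequalities on
$A=\{\rho\le|x|\le4\rho\}$ in the form
\begin{equation}\label{poin}
\rho^{-2}\|u-m\|_{L^2(A)}^2+\sup_{\rho\le r\le4\rho}\langle|u-m|^2\rangle_r
\le C\|\nabla u\|_{L^2(A)}^2 ,
\end{equation}
where $m$ is any average of the vectors $\langle u\rangle_r$, $\rho\le r\le 4\rho$.

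\section{Preliminaries}

This section defines the solutions we work with and recalls the one result on
transport equations that we need.

\begin{defn}
Let $O\subset\R^2$ be open. A \emph{flow} in $O$ is a divergence-free field
$u\in L^2_{\rm loc}([0,\infty);H^1_{\rm loc}(O))$, continuous in time with values
in distributions, such that
\begin{equation}\label{weak}
\frac d{dt}\int u\cdot\Phi\,dx=-\int\omega\,(u^\perp\cdot\Phi+\nu\curl\Phi)\,dx
\end{equation}
in the sense of distributions in $t$, for every divergence-free
$\Phi\in C_c^\infty(O;\R^2)$.
\end{defn}

Since $u\cdot\nabla u=\omega u^\perp+\frac12\nabla|u|^2$, this is the usual weak
form of the unforced equations. We give all Dirichlet integrals the value
$\infty$ at times when $u(t)\notin H^1_{\rm loc}(O)$. Let
$O_*=\{|x|>\frac12\}$. For a flow in $O_*$ put
\[
D_R(t)=\int_{|x|>R}|\nabla u(t)|^2dx,\qquad R\ge1 .
\]

\begin{defn}
A flow in $O_*$ is \emph{inertial} if $D_1\in L^1_{\rm loc}[0,\infty)$ and
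\begin{equation}\label{inert}
\lim_{r\to\infty}\big(\bar u(t,r)-\bar u(s,r)\big)=0\qquad\text{for a.e. }(s,t).
\end{equation}
\end{defn}

Condition \eqref{inert} does not require $\bar u(t,r)$ to be bounded in $r$.
It only excludes a uniform acceleration at infinity, as in the solution
$u=V(t)$, $P=-V(t)\cdot x$, whose limit depends on time. It holds whenever the
pressure is sublinear (Lemma \ref{lem:inert}).

\begin{defn}\label{def:stat}
A \emph{statistically stationary flow} is a jointly measurable random field $u$
such that almost every path is an inertial flow, the law of $u(t)$ does not
depend on $t$, and $\E D_1(0)<\infty$.
\end{defn}

A solution of \eqref{ns} started from an invariant measure with finite mean
Dirichlet integral is of this kind if its pressure is sublinear. So is a
time-periodic inertial flow with a uniformly distributed phase.

The following commutator lemma is due to DiPerna and Lions \cite[Lemma II.1]{DL}.
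The subscript $\epsilon$ denotes mollification in $x$.

\begin{prop}\label{prop:DL}
Let $u\in L^2(0,T;H^1_{\rm loc}(O))$ be divergence free and let
$\omega\in L^2(0,T;L^2_{\rm loc}(O))$. Then
$u\cdot\nabla\omega_\epsilon-\dv(u\omega)_\epsilon\to0$ in
$L^1(0,T;L^1_{\rm loc}(O))$ as $\epsilon\to0$.
\end{prop}

\section{Stochastic Navier--Stokes equations}

Here we reduce \eqref{ns} to deterministic balance laws outside the disc that
contains the forces. Let $u$ be a weak solution of \eqref{ns} whose paths are
weakly continuous in $L^2_{\rm loc}$ and belong to
$L^2_{\rm loc}([0,\infty);H^1_{\rm loc})$. A divergence-free test field supported
in $O_*$ annihilates the pressure, the force and the noise. Using a countable
dense family of such fields, we see that almost every path is a flow in $O_*$.
From now until Section 5, all arguments are pathwise.

Taking $\Phi=\nabla^\perp\psi$ in \eqref{weak} gives the vorticity equation
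\begin{equation}\label{vort}
\frac d{dt}\int\omega\psi\,dx=\int\omega\,(u\cdot\nabla\psi+\nu\Delta\psi)\,dx,
\qquad\psi\in C_c^\infty(O).
\end{equation}
It implies an inequality for $|\omega|$.

\begin{lem}\label{lem:kato}
Let $u$ be a flow in $O$ with $u(0)\in H^1_{\rm loc}(O)$. Let $b\ge0$ be a
Lipschitz function with compact support in $[0,T]\times O$ and bounded second
derivatives in $x$. Then
\[
-\int_0^T\!\!\int|\omega|\,(\partial_tb+u\cdot\nabla b+\nu\Delta b)\,dx\,dt
\le\int b(0)|\omega(0)|\,dx .
\]
\end{lem}

\begin{proof}
Near the support of $b$ we have
$\partial_t\omega_\epsilon+u\cdot\nabla\omega_\epsilon-\nu\Delta\omega_\epsilon=r_\epsilon$,
where $r_\epsilon\to0$ in $L^1$ by Proposition \ref{prop:DL}. By convexity,
$\lambda_\epsilon=(\omega_\epsilon^2+\epsilon^2)^{1/2}$ satisfies
$\partial_t\lambda_\epsilon+u\cdot\nabla\lambda_\epsilon-\nu\Delta\lambda_\epsilon\le|r_\epsilon|$.
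Multiply by $b$, integrate by parts, and discard the nonnegative term at $t=T$.
Since $\lambda_\epsilon\to|\omega|$ locally in $L^2$, both in space-time and at
$t=0$, we may let $\epsilon\to0$.
\end{proof}

Next we introduce dyadic cut-offs. Fix a smooth nondecreasing $\chi$ with
$\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $j\ge0$ and $r=|x|$ let
\[
\chi_j=\chi(2^{-j}r),\qquad \eta_j=\chi_j-\chi_{j+1},\qquad
\varphi_j=\frac{\partial_r\chi_j}{2\pi r},\qquad
\Phi_j=\frac{\eta_j\,e_\theta}{2\pi r}.
\]
The last three are supported in $A_j=\{2^j\le|x|\le2^{j+2}\}$. Moreover
$\eta_j\ge0$, $\varphi_j\ge0$ and $\int\varphi_j=1$. The field $\Phi_j$ is
divergence free, has zero integral, and satisfies
$|\nabla^n\Phi_j|\le C2^{-(n+1)j}$ for $n\le2$. Define
\[
m_j=\int\varphi_ju\,dx,\qquad z_j=m_{j+1}-m_j,\qquad
\gamma_j=\int u\cdot\Phi_j\,dx,\qquad \delta_j=\|\nabla u\|_{L^2(A_j)} .
\]
Thus $m_j$ is the mean velocity at distance $2^j$, and $\gamma_j$ is an averaged
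circulation.

\begin{lem}\label{lem:bal}
Let $u$ be a flow in an open set containing $A_j$. Whenever $\delta_j<\infty$,
\begin{equation}\label{z}
z_j=\int\omega\,\Phi_j\,dx,\qquad |z_j|\le C\delta_j,\qquad|\gamma_j|\le C2^j\delta_j .
\end{equation}
The functions $z_j$ and $\gamma_j$ are locally absolutely continuous, and for
a.e. $t$,
\begin{align}
2^j|\dot z_j|&\le C(|m_j|+\delta_j+2^{-j}\nu)\,\delta_j,\label{zdot}\\
|\dot\gamma_j+m_j^\perp\cdot z_j|&\le C(\delta_j+2^{-j}\nu)\,\delta_j.\label{gdot}
\end{align}
\end{lem}

\begin{proof}
Since $\dv u=0$, for every vector $\xi$ we have
\begin{equation}\label{CR}
(\xi\cdot\nabla)u=\omega\,\xi^\perp+(\xi^\perp\cdot\nabla)u^\perp .
\end{equation}
Taking $\xi=e_r$ and averaging over a circle gives
$\partial_r\bar u=\langle\omega e_\theta\rangle_r$. Hence
$z_j=-\int\bar u\,\partial_r\eta_j\,dr=\int\eta_j\,\partial_r\bar u\,dr=\int\omega\Phi_j\,dx$.
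Also $\gamma_j=\int(u-m_j)\cdot\Phi_j\,dx$. The bounds in \eqref{z} now follow
from the Cauchy--Schwarz inequality and \eqref{poin}. By \eqref{vort} and
\eqref{weak},
\begin{gather*}
\dot z_j=\int\omega\,(u\cdot\nabla\Phi_j+\nu\Delta\Phi_j)\,dx,\\
\dot\gamma_j+m_j^\perp\cdot z_j=-\int\omega\,\big((u-m_j)^\perp\cdot\Phi_j+\nu\curl\Phi_j\big)dx ,
\end{gather*}
and the same two inequalities give \eqref{zdot} and \eqref{gdot}.
\end{proof}

The last lemma of this section shows that, in an inertial flow, distant means
change slowly.

\begin{lem}\label{lem:inert}
Let $u$ be a flow in $O_*$ with $D_1\in L^1_{\rm loc}[0,\infty)$, and put
$a_j=D_{2^j}^{1/2}+2^{-j}\nu$.

{\rm(i)} If $u$ is a path of \eqref{ns} and
$\int_{r<|x|<2r}|P(t)-P(s)|\,dx=o(r^3)$ as $r\to\infty$ for a.e. $(s,t)$, then
$u$ is inertial.

{\rm(ii)} If $u$ is inertial, then $m_j$ is locally absolutely continuous,
\begin{equation}\label{mdot}
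2^j|\dot m_j|\le C(|m_j|+a_j)\,a_j ,
\end{equation}
and $m_j(t)-m_j(0)\to0$ as $j\to\infty$ for every $t$.
\end{lem}

\begin{proof}
By \eqref{poin}, condition \eqref{inert} is equivalent to $m_k(t)-m_k(s)\to0$
for a.e. $(s,t)$. By \eqref{z},
\begin{equation}\label{grow}
|m_k|\le|m_j|+C(k-j)a_j,\qquad k\ge j .
\end{equation}
For (i), test \eqref{ns} with $\varphi_k$. For $s<t$ this gives
\[
|m_k(t)-m_k(s)|\le C2^{-k}\int_s^t(|m_k|+a_0)a_0\,d\tau
+C2^{-3k}\int_{2^k<|x|<2^{k+1}}|P(t)-P(s)|\,dx ,
\]
which tends to zero by \eqref{grow}.

For (ii), \eqref{zdot} and \eqref{grow} give
$\sum_{k\ge j}|\dot z_k|\le C2^{-j}(|m_j|+a_j)a_j$, and the right side is locally
integrable. Letting $n\to\infty$ in $m_j=m_n-\sum_{j\le k<n}z_k$, we get
\[
m_j(t)-m_j(s)=-\int_s^t\sum_{k\ge j}\dot z_k\,d\tau
\]
for a.e. $(s,t)$, and then for all $(s,t)$ by continuity. All three assertions
follow.
\end{proof}

\section{Uniform estimates}

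The bound $|z_j|\le C\delta_j$ controls $|m_J-m_0|^2$ by $J$ times the Dirichlet
integral. The purpose of this section is to remove the factor $J$ after
integration in time. We begin with two lemmas that do not involve the equations.
The first replaces a quotient $h/\kappa$ by a function $n$ that varies slowly
even when $\kappa$ is small.

\begin{lem}\label{lem:track}
Let $\rho>0$, $K\ge1$ and $0\le d\in L^2(0,T)$. Let $\kappa\ge0$ and $h$ (scalar
or vector) be absolutely continuous on $[0,T]$, with
\[
|h|\le K\kappa,\qquad\rho\,(|\dot\kappa|+|\dot h|)\le K(\kappa+d)\,d .
\]
Then there is a $C^1$ function $n$ with $|n|\le K$ such that $q=h-\kappa n$
satisfies
\[
\rho\,\dot n=q,\qquad\int_0^T|q|^2dt\le C_K\int_0^Td^2\,dt ,
\]
where $C_K$ depends only on $K$.
\end{lem}

\begin{proof}
Solve the linear equation $\rho\dot n=h-\kappa n$ with $n(0)=h(0)/\kappa(0)$, or
$n(0)=0$ if $\kappa(0)=0$. Then $q(0)=0$. Since
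$\rho\frac d{dt}|n|\le\kappa(K-|n|)$, we have $|n|\le K$ and $|q|\le2K\kappa$.
From $\rho\dot q=-\kappa q+\rho\dot h-\rho\dot\kappa\,n$ we obtain, for
$\epsilon>0$,
\[
\rho\frac d{dt}\frac{|q|^2}{\kappa+\epsilon}+\frac{2\kappa|q|^2}{\kappa+\epsilon}
\le C_K\frac{|q|}{\kappa+\epsilon}(\kappa+d)\,d\le C_K(|q|d+d^2).
\]
Integrate over $(0,T)$ and let $\epsilon\to0$, noting that $q=0$ where
$\kappa=0$. This gives $2\int|q|^2\le C_K\int(|q|d+d^2)$, and Young's inequality
finishes the proof.
\end{proof}

The second lemma is a pathwise maximal inequality of the kind used for
martingales in \cite{ABPST,BS}. We need the extra property that the $j$th
multiplier is $O(|v_j|)$, because the balance laws give information only in
proportion to the mean stream.

\begin{lem}\label{lem:mult}
Let $J\ge1$. For $v=(v_0,\dots,v_J)\in(\R^2)^{J+1}$ write $z_j=v_{j+1}-v_j$ and
$S=\max_j|v_j-v_J|$. There are functions $g_j(v)\in\R$ and $h_j(v)\in\R^2$,
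$0\le j\le J$, with $h_j=|h_j|\hat v_j$ and $h_J=0$, such that
\begin{gather}
|g_j|+|h_j|\le C\min\{|v_j|,S\},\qquad|h_{j+1}-h_j|\le C|z_j|,\label{mu1}\\
|g_j(v)-g_j(v')|+|h_j(v)-h_j(v')|\le C\max_{k\ge j}|v_k-v_k'|,\label{mu2}\\
S^2\le8\sum_{j<J}\big(|h_j\cdot z_j|-g_j\,\hat v_j^\perp\cdot z_j\big)
+C\sum_{j<J}|z_j|^2 .\label{mu3}
\end{gather}
\end{lem}

\begin{proof}
For $\xi,\zeta\in\R^2$ put
\[
F(\xi,\zeta)=\frac{\big||\xi|\xi-|\zeta|\zeta\big|^2}{|\xi|^2+|\zeta|^2},
\qquad F(0,0)=0,\qquad G=\nabla_\xi F .
\]
The identity
$2(|\xi|\xi-|\zeta|\zeta)=(|\xi|+|\zeta|)(\xi-\zeta)+(|\xi|-|\zeta|)(\xi+\zeta)$,
whose two terms have a nonnegative scalar product, shows that
\[
\tfrac14|\xi-\zeta|^2\le F\le2|\xi-\zeta|^2 .
\]
The function $F$ is homogeneous of degree two and locally $C^{1,1}$ away from the
origin, so $\nabla F$ is Lipschitz on $\R^4$. Since $G(0,\zeta)=0$ and
$\nabla F(\zeta,\zeta)=0$, we have $|G|\le C|\xi|$ and $|\nabla F|\le C\sqrt F$.
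In particular $\sqrt F$ is Lipschitz. Define
\[
\rho_j=\sqrt{F(v_j,v_J)},\qquad s_j=\max_{k\ge j}\rho_k,\qquad
\vartheta_j=(\rho_j/s_j)^2,\qquad H_j=\vartheta_j\,G(v_j,v_J),
\]
with $0/0=0$, and set $h_j=|H_j|\hat v_j$ and $g_j=H_j\cdot\hat v_j^\perp$. Then
$H_J=0$ and $|H_j|\le C\min\{|v_j|,S\}$.

If $0\le\rho\le s$ and $0\le\rho'\le s'$, then
$s'|\rho/s-\rho'/s'|\le|\rho-\rho'|+|s-s'|$. So if $|G'|\le Cs'$,
\[
\big|(\rho/s)^2G-(\rho'/s')^2G'\big|\le|G-G'|+C|\rho-\rho'|+C|s-s'| .
\]
Hence $H_j$ satisfies the Lipschitz bound in \eqref{mu2}. Since
$|s_{j+1}-s_j|\le|\rho_{j+1}-\rho_j|$, we also get $|H_{j+1}-H_j|\le C|z_j|$.
These bounds pass to $g_j$ and $h_j$, because $|H_j|\le C|v_j|$ and
$|\zeta||\hat\xi-\hat\zeta|\le2|\xi-\zeta|$. This proves \eqref{mu1} and
\eqref{mu2}.

Finally let $U_j=(1+\vartheta_j^2)s_j^2$. From
$\vartheta_{j+1}^2\ge2\vartheta_j\vartheta_{j+1}-\vartheta_j^2$ we get
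\[
U_j=(1-\vartheta_j^2)s_j^2+2\vartheta_j\rho_j^2,\qquad
U_{j+1}\ge(1-\vartheta_j^2)s_{j+1}^2+2\vartheta_j\rho_{j+1}^2 .
\]
Either $s_j=s_{j+1}$ or $\vartheta_j=1$. In both cases Taylor's formula gives
\[
U_j-U_{j+1}\le2\vartheta_j(\rho_j^2-\rho_{j+1}^2)\le-2H_j\cdot z_j+C|z_j|^2 .
\]
Sum over $j<J$, and use $U_J=0$, $U_0\ge S^2/4$ and
$-H_j\cdot z_j\le|h_j\cdot z_j|-g_j\hat v_j^\perp\cdot z_j$. This yields
\eqref{mu3}.
\end{proof}

We return to the equations. The next three lemmas are proved under the following
hypothesis.

\medskip\noindent
{\bf(H)} \emph{$J\ge1$, and $u$ is a flow in an open set containing the annulus
$1\le|x|\le2^{J+2}$. Its Dirichlet integral $D(t)$ over this annulus is finite at
$t=0$ and $t=T$. There are an absolutely continuous $V:[0,T]\to\R^2$ and a
function $0\le a\in L^2(0,T)$ such that, a.e. in $(0,T)$,}
\[
2^J|\dot V|\le(|V|+a)\,a,\qquad J^{1/2}\,|m_J-V|\le a .
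\]

For $0\le j\le J$ put $v_j=m_j-m_J+V$. These functions are absolutely continuous,
$v_{j+1}-v_j=z_j$, and $S=\max_j|m_j-m_J|$. Let $g_j$ and $h_j$ be given by
Lemma \ref{lem:mult}. We majorize $\delta_j$ by the slowly varying sequence
\[
d_j=\sum_{k=0}^J2^{-|j-k|/4}\delta_k+2^{-j/4}\nu+\big(2^{-(J-j)/4}+J^{-1/2}\big)a ,
\]
which is a frequency envelope in the sense of \cite{Ta}, and we set
\[
\mathcal R=\int_0^T(D+a^2+\nu^2)\,dt+2^J\big(D(0)^{1/2}+D(T)^{1/2}\big).
\]
Then $|m_j-v_j|\le d_j$ and
\begin{equation}\label{env}
d_k\le2^{|j-k|/4}d_j,\qquad\int_0^T\sum_{j=0}^Jd_j^2\,dt\le C\mathcal R .
\end{equation}
By \eqref{z} and \eqref{poin},
\begin{equation}\label{loc}
|z_j|\le Cd_j,\qquad\int_{A_j}|\omega|\,dx\le C2^jd_j,\qquad
\int_{A_j}|\omega||u-v_j|\,dx\le C2^jd_j^2 .
\end{equation}
For $k\ge j$ it follows that $|v_k|\le|v_j|+C2^{(k-j)/4}d_j$, and so
\[
(|v_k|+d_k)d_k\le C2^{(k-j)/2}(|v_j|+d_j)d_j .
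\]
Together with \eqref{zdot} and (H), this gives
\begin{equation}\label{vdot}
2^j\max_{k\ge j}|\dot v_k|\le2^j\Big(|\dot V|+\sum_{k=j}^{J-1}|\dot z_k|\Big)
\le C(|v_j|+d_j)\,d_j .
\end{equation}
By \eqref{mu1}, \eqref{mu2} and \eqref{vdot}, Lemma \ref{lem:track} applies with
an absolute constant $K$ to
\begin{equation}\label{choice}
\rho=2^j,\qquad\kappa=|v_j|,\qquad d=d_j,\qquad h=g_j\ \text{ or }\ h=h_j .
\end{equation}

We first estimate the increments of the velocity across the mean stream.

\begin{lem}\label{lem:trans}
Assume {\rm(H)}. Then
\[
\sum_{j<J}\Big|\int_0^Tg_j\,\hat v_j^\perp\cdot z_j\,dt\Big|\le C\mathcal R .
\]
\end{lem}

\begin{proof}
Let $n$ and $q$ correspond to $h=g_j$ in \eqref{choice}. By \eqref{gdot} and
\eqref{loc},
\[
g_j\,\hat v_j^\perp\cdot z_j=n\,v_j^\perp\cdot z_j+q\,\hat v_j^\perp\cdot z_j
=-n\dot\gamma_j+O(d_j^2+|q|d_j).
\]
By \eqref{z}, $|\dot n\gamma_j|\le C|q|d_j$. Integrating by parts in time and
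using Lemma \ref{lem:track}, we find
\[
\Big|\int_0^Tg_j\,\hat v_j^\perp\cdot z_j\,dt\Big|
\le C\int_0^Td_j^2\,dt+C2^j\big(\delta_j(0)+\delta_j(T)\big).
\]
Now sum over $j$ and use \eqref{env}.
\end{proof}

The increments along the mean stream are the subject of the next lemma, which is
the central estimate of the paper.

\begin{lem}\label{lem:long}
Assume {\rm(H)}. Then
\[
\int_0^T\sum_{j<J}|h_j\cdot z_j|\,dt
\le C\mathcal R+C\Big(\mathcal R\int_0^TS^2dt\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
For $0\le j<J$ let $n_j$ and $q_j$ correspond to $h=h_j$ in \eqref{choice}. Put
$n_J=q_J=q_{-1}=0$. Then, for $0\le j\le J$,
\begin{equation}\label{nq}
|v_j|\,n_j=h_j-q_j,\qquad|n_j|\le C,\qquad2^j\dot n_j=q_j,\qquad
\int_0^T\sum_j|q_j|^2dt\le C\mathcal R .
\end{equation}

\emph{The weight.} For $0<\beta\le1$ we smooth the angular distance by setting
\[
\Theta_\beta(\alpha)=\arccos\frac{\cos\alpha}{\sqrt{1+\beta^2}},
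\qquad\text{so that}\qquad
\Theta_\beta'(\alpha)=\frac{\sin\alpha}{\sqrt{\sin^2\alpha+\beta^2}} .
\]
Direct computation gives
\begin{equation}\label{theta}
0\le\Theta_\beta\le\pi,\quad|\Theta_\beta'|\le1,\quad|\Theta_\beta''|\le\beta^{-1},
\quad|\partial_\beta\Theta_\beta|\le1,\quad
\Theta_\beta'(\alpha)\sin\alpha\ge|\sin\alpha|-\beta .
\end{equation}
Let $\beta_j=2^{-j/2}$, and define
\[
B_j(t,\theta)=|n_j|\,\Theta_{\beta_j}(\theta-\arg n_j),\qquad
b=\sum_{j=0}^{J-1}\eta_jB_j\ge0 .
\]
Here $B_j=0$ when $n_j=0$, and we put $B_{-1}=0$. The map
$n\mapsto|n|\Theta_\beta(\theta-\arg n)$ is Lipschitz with constant $\pi+1$.
Therefore
\[
b\le C,\qquad|\partial_t(\eta_jB_j)|\le C2^{-j}|q_j|,\qquad
|\Delta(\eta_jB_j)|\le C2^{-3j/2}.
\]
Lemma \ref{lem:kato}, \eqref{loc} and the bound $2^{-j/2}\nu\le d_j$ now give
\begin{equation}\label{mor}
-\int_0^T\!\!\int|\omega|\,u\cdot\nabla b\,dx\,dt
\le C2^JD(0)^{1/2}+C\int_0^T\sum_jd_j(|q_j|+d_j)\,dt\le C\mathcal R .
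\end{equation}
We split the transport term into its angular and radial parts,
\begin{equation}\label{split}
u\cdot\nabla b=\sum_{j=0}^{J-1}\frac{\eta_j}{r}\,(u\cdot e_\theta)\,\partial_\theta B_j
+\sum_{j=0}^J(u\cdot e_r)\,\partial_r\chi_j\,(B_j-B_{j-1}),
\end{equation}
and write $E_j=d_j+|q_j|+|q_{j-1}|+\beta_jS$.

\emph{The angular part.} Since $h_j=|h_j|\hat v_j$, the first relation in
\eqref{nq} implies $\big||n_j|v_j-h_j\big|\le|q_j|$, and hence
$\big||n_j|v_j-|v_j|n_j\big|\le2|q_j|$. With $\alpha=\theta-\arg n_j$ we have
$n_j\cdot e_\theta=-|n_j|\sin\alpha$. By \eqref{theta},
\[
-(v_j\cdot e_\theta)\,\partial_\theta B_j
\ge|v_j||n_j|\,(|\sin\alpha|-\beta_j)-2|q_j|
\ge|h_j\cdot e_\theta|-\beta_j|h_j|-4|q_j| .
\]
The resulting inequality also holds when $n_j=0$, because then $h_j=q_j$.
Multiply it by $|\omega|\eta_j/r$ and integrate. The formula for $z_j$ in
\eqref{z}, together with \eqref{mu1} and \eqref{loc}, yields
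\begin{equation}\label{ang}
-\int|\omega|\,\frac{\eta_j}r\,(u\cdot e_\theta)\,\partial_\theta B_j\,dx
\ge2\pi|h_j\cdot z_j|-Cd_jE_j .
\end{equation}

\emph{The radial part.} For $1\le j\le J$, \eqref{theta} gives
$|B_j-B_{j-1}|\le C|n_j-n_{j-1}|+C\beta_j|n_j|$. By \eqref{nq},
\[
|v_j|(n_j-n_{j-1})=(h_j-h_{j-1})-(q_j-q_{j-1})-(|v_j|-|v_{j-1}|)\,n_{j-1},
\]
and $|v_j||n_j|\le CS+|q_j|$. Using \eqref{mu1} and \eqref{env}, we obtain
\[
|v_j|\,|B_j-B_{j-1}|\le CE_j .
\]
This is true for $j=0$ as well, since $B_0\le\pi|n_0|$ and $\beta_0=1$. As
$|B_j|\le C$, it follows from \eqref{loc} that
\begin{equation}\label{rad}
\int|\omega|\,|u|\,\partial_r\chi_j\,|B_j-B_{j-1}|\,dx\le Cd_jE_j,\qquad0\le j\le J .
\end{equation}

Combining \eqref{mor}--\eqref{rad}, we arrive at
\[
\int_0^T\sum_{j<J}|h_j\cdot z_j|\,dt\le C\mathcal R+C\int_0^T\sum_jd_jE_j\,dt .
\]
The lemma follows from the Cauchy--Schwarz inequality, \eqref{env}, \eqref{nq}
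and $\sum\beta_j^2\le2$.
\end{proof}

The two estimates together give a bound that does not depend on the number of
dyadic scales.

\begin{lem}\label{lem:ann}
Assume {\rm(H)}. Then
\[
\int_0^T\max_{0\le j\le J}|m_j-m_J|^2dt
\le C\int_0^T(D+a^2+\nu^2)\,dt+C2^J\big(D(0)^{1/2}+D(T)^{1/2}\big).
\]
\end{lem}

\begin{proof}
The number $X=\int_0^TS^2dt$ is finite, since $S$ is continuous. Integrate
\eqref{mu3} and apply Lemmas \ref{lem:trans} and \ref{lem:long}, with
\eqref{env} and \eqref{loc}. This gives
$X\le C\mathcal R+C(\mathcal RX)^{1/2}$, so $X\le C\mathcal R$.
\end{proof}

We can now prove the unsteady form of the basic velocity estimate of \cite{GKR}.
It requires no stationarity.

\begin{thm}\label{thm:det}
Let $u$ be an inertial flow. Then for $1\le R\le R'$ and $T>0$,
\[
\int_0^T\sup_{R\le r\le R'}\big\langle|u(t)-\bar u(t,R')|^2\big\rangle_r\,dt
\le C\int_0^T\Big(D_R+\frac{\nu^2}{R^2}\Big)dt
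+CR'\big(D_R(0)^{1/2}+D_R(T)^{1/2}\big).
\]
\end{thm}

\begin{proof}
The field $u(Rt,Rx)$ is an inertial flow with viscosity $\nu/R$, and the
inequality is invariant under this scaling. We may thus assume that $R=1$ and
that the right side is finite. Choose $J\ge1$ with $2^{J-1}\le R'<2^J$. By
\eqref{mdot}, (H) holds with $V=m_J$ and $a=C(D_1^{1/2}+\nu)$. By \eqref{poin},
the integrand on the left is at most $C(S^2+D_1)$. Now apply Lemma
\ref{lem:ann}.
\end{proof}

\section{The velocity at infinity}

We now apply these estimates to a statistically stationary flow. The terms at
$t=0$ and $t=T$ disappear when we take expectations, divide by $T$ and let
$T\to\infty$. Write
\[
\varepsilon(R)=\E D_R(0)+\nu^2R^{-2} .
\]
By dominated convergence, $\varepsilon(R)\to0$ as $R\to\infty$. We first treat
circles centered at the origin.

\begin{lem}\label{lem:circ}
Let $u$ be a statistically stationary flow. There is a random vector $u_\infty$
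such that \eqref{main1} holds for every $t\ge0$.
\end{lem}

\begin{proof}
Theorem \ref{thm:det} and stationarity give, for every $t$ and $1\le R\le R'$,
\begin{equation}\label{cauchy}
\E\sup_{R\le r\le R'}\big\langle|u(t)-\bar u(t,R')|^2\big\rangle_r\le C\varepsilon(R).
\end{equation}
By Jensen's inequality and monotone convergence,
\begin{equation}\label{osc}
\E\sup_{r,r'\ge R}|\bar u(t,r)-\bar u(t,r')|^2\le C\varepsilon(R).
\end{equation}
The supremum decreases with $R$, so it tends to zero almost surely. Hence
$\bar u(t,r)$ has an almost sure limit $u_\infty(t)$ as $r\to\infty$. This is
also the limit of $m_j(t)$, so $u_\infty(t)=u_\infty(0)$ almost surely by Lemma
\ref{lem:inert}(ii). Letting $R'\to\infty$ in \eqref{cauchy} and using Fatou's
lemma, we obtain \eqref{main1}.
\end{proof}

To pass from circles to unit discs, we apply Lemma \ref{lem:ann} around a distant
point. Means taken around such a point contain a potential flow created near the
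origin, which need not be differentiable in time. The freedom to take $V\ne m_J$
in (H) is used to remove it.

\begin{lem}\label{lem:unif}
Let $u$ be a statistically stationary flow and let $u_\infty$ be given by Lemma
\ref{lem:circ}. Then \eqref{main2} holds for every $t\ge0$.
\end{lem}

\begin{proof}
Fix an integer $l\ge0$. Let $2^k\le|y|<2^{k+1}$ with $k\ge l+4$, and put
$i=\lfloor k/2\rfloor$. Define
\[
m_j^y=\int\varphi_j(x-y)\,u\,dx\quad(0\le j\le k-3),\qquad
a=D_{2^i}^{1/2}+2^{-i}\nu+\sup_{j,j'\ge i}|m_j-m_{j'}| .
\]
By \eqref{osc}, $\E a^2\le C\varepsilon(2^i)$. In particular $a\in L^2(0,T)$
almost surely.

The function $\varphi=\varphi_{k-3}(\cdot-y)-\varphi_k$ has zero integral and is
supported in $2^{k-1}\le|x|\le2^{k+2}$, where $\chi_i=1$. By scaling, its
Newtonian potential $N$, with $\Delta N=\varphi$, satisfies
\[
|\nabla^nN(x)|\le C2^k(2^k+|x|)^{-n-1},\qquad n=1,2,3 .
\]
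Let $w=u-m_i$ and $\Psi=\chi_i\nabla^\perp N$. At any time when $a<\infty$,
integration by parts and \eqref{CR} with $\xi=\nabla N$ give
\[
m^y_{k-3}-m_k=\int\chi_i\,w\,\Delta N\,dx=-\int\omega\Psi\,dx+Z,
\]
where
\[
Z=\int\big((\nabla\chi_i\cdot\nabla^\perp N)\,w^\perp-(\nabla\chi_i\cdot\nabla N)\,w\big)dx .
\]
By \eqref{poin}, $|Z|\le C2^{i-k}a$. For $n=0,1,2$ we have
\[
|\nabla^n\Psi|\le C2^{-k-ni}\ \text{ on }A_i,\qquad
|\nabla^n\Psi|\le C2^k(2^k+2^j)^{-n-2}\ \text{ on }A_j,\quad j>i .
\]
Moreover $\|\omega\|_{L^2(A_j)}\le Ca$ and $\|u\|_{L^2(A_j)}\le C2^j(|m_k|+a)$ for
$j\ge i$. Summing over these annuli, we get
\begin{equation}\label{psi}
\int|\omega||\Psi|\,dx\le Ca,\qquad
\int|\omega|\,|u\cdot\nabla\Psi+\nu\Delta\Psi|\,dx\le C2^{-k}(|m_k|+a)\,a .
\end{equation}
Apply \eqref{vort} to $(1-\chi_j)\Psi$ and let $j\to\infty$. The terms with
derivatives of $\chi_j$ are at most $C2^{k-2j}(|m_k|+a)a$, so they tend to zero
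in $L^1(0,T)$. Hence $\int\omega\Psi\,dx$ agrees a.e. with an absolutely
continuous function whose derivative is bounded by the second integral in
\eqref{psi}. Put $V=m_k-\int\omega\Psi\,dx$. By \eqref{psi} and \eqref{mdot},
\begin{equation}\label{V}
|V-m_k|\le Ca,\qquad2^k|\dot V|\le C(|V|+a)\,a,\qquad
|m^y_{k-3}-V|\le C2^{i-k}a .
\end{equation}

Now consider $u(2^lt,y+2^lx)$, which is a flow with viscosity $2^{-l}\nu$, and
take $J=k-3-l$. The annulus in (H) corresponds to $2^l\le|x-y|\le2^{k-1}$, on
which the Dirichlet integral is at most $a^2$. Since $J^{1/2}2^{i-k}\le C$,
\eqref{V} shows that (H) holds almost surely with $V(2^lt)$ and $Ca(2^lt)$. Lemma
\ref{lem:ann} and stationarity give
\[
\E|m_l^y-m^y_{k-3}|^2\le C\varepsilon(2^i)+C4^{-l}\nu^2 .
\]
By \eqref{V} and \eqref{main1},
$\E|m^y_{k-3}-u_\infty|^2\le C\varepsilon(2^i)$. Finally, the Poincar\'e
inequality on the disc $|x-y|<2^{l+1}$ gives
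\[
\int_{|x-y|<1}\big(|u-m_l^y|^2+|\nabla u|^2\big)dx\le C4^la^2 .
\]
Therefore the expectation in \eqref{main2} is at most
$C4^l\varepsilon(2^i)+C4^{-l}\nu^2$. Let first $|y|\to\infty$ and then
$l\to\infty$.
\end{proof}

We have reached the main result.

\begin{thm}\label{thm:main}
Let $\nu\ge0$ and let $u$ be a statistically stationary flow in the sense of
Definition \ref{def:stat}. In particular, $u$ may be any stationary weak solution
of \eqref{ns} with $\E\int_{|x|>1}|\nabla u|^2dx<\infty$ whose pressure is almost
surely sublinear in the sense of Lemma \ref{lem:inert}{\rm(i)}. Then there is a
random vector $u_\infty$, independent of time, such that \eqref{main1} and
\eqref{main2} hold for every $t\ge0$, and
\[
\lim_{r\to\infty}\big\langle|u(t)-u_\infty|^2\big\rangle_r=0\qquad\text{almost surely.}
\]
If $u$ is an ergodic stationary process, then $u_\infty$ is deterministic.
\end{thm}

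\begin{proof}
Lemmas \ref{lem:circ} and \ref{lem:unif} give \eqref{main1} and \eqref{main2}.
The supremum in \eqref{main1} decreases with $R$ and its expectation tends to
zero, so it tends to zero almost surely. The vector $u_\infty$ is a function of
the path that is almost surely invariant under time shifts. It is therefore
constant in the ergodic case.
\end{proof}

\end{document}
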